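\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\ii}{\mathrm i}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\bA}{\mathbf A}
\newcommand{\bM}{\mathbf M}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Circular law for sparse random Cayley digraphs}
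\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be the adjacency matrix of the Cayley digraph of a finite group $\Gamma$ with respect to $d$ independent uniform elements. Suppose that $\Gamma$ has $o(|\Gamma|)$ conjugacy classes, and let $D\le|\Gamma|^{1/2}$ be the largest dimension of its irreducible representations. We prove that $S/\sqrt d$ obeys the circular law when $d\ge D\log^{C}D$. This follows from a circular law for isotropic sums of independent $n\times n$ matrices, which needs only $n\log^Cn$ summands and no density assumption.
\end{abstract}
\maketitle

\section{Introduction}

The \emph{empirical spectral distribution} (ESD) of an $n\times n$ matrix $B$ with eigenvalues $\lambda_1,\dots,\lambda_n$ is $L_B:=\frac1n\sum_j\delta_{\lambda_j}$. A sequence of random matrices $B$ \emph{obeys the circular law} if, for every bounded continuous $f:\C\to\R$,
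\[
\int f\,dL_B\longrightarrow\frac1\pi\int_{|z|<1}f(z)\,d^2z\qquad\text{in probability.}
\]

Our matrices are sums of permutation matrices in which the permutations are translations of a finite group $\Gamma$. Let $P(g)$ be the $|\Gamma|\times|\Gamma|$ matrix of left multiplication by $g$. For independent uniform $g_1,\dots,g_d\in\Gamma$, put
\[
S_\Gamma^d:=\sum_{\ell=1}^dP(g_\ell).
\]
This is the adjacency matrix of a random $d$-regular Cayley digraph, with multiple edges allowed. Write $k(\Gamma)$ for the number of conjugacy classes and $D(\Gamma)$ for the largest dimension of an irreducible representation. Throughout, $C_0:=2020$; we have not tried to optimize this exponent.

\begin{thm}\label{thm:main}
Let $\Gamma$ run through a sequence of finite groups with $k(\Gamma)=o(|\Gamma|)$. If $d\ge D(\Gamma)\log^{C_0}D(\Gamma)$, then $S_\Gamma^d/\sqrt d$ obeys the circular law.
\end{thm}

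\begin{rmk}
Since $D(\Gamma)\le|\Gamma|^{1/2}$, degree $|\Gamma|^{1/2+o(1)}$ is enough for every such sequence, including the symmetric groups. For $\mathrm{SL}_2(\mathbb F_p)$ the required degree is $|\Gamma|^{1/3+o(1)}$. For the lamplighter groups $\mathbb Z_2\wr\mathbb Z_m$, where $D=m$, it is $(\log|\Gamma|)^{1+o(1)}$. The assumption on $k(\Gamma)$ says that representations of bounded dimension fill a vanishing part of the regular representation.
\end{rmk}

Theorem \ref{thm:main} comes from a statement in which no group appears. Here $\tr$ is the normalized trace and $s_n$ is the smallest singular value.

\begin{thm}\label{thm:sum}
Let $X=\sum_{i=1}^dZ_i$ be a sum of independent centered $n\times n$ random matrices, where $n\to\infty$ and $d$ is arbitrary. Assume that, for all deterministic $B$ and all $i$,
\begin{equation}\label{eq:A}
\E XBX^*=\tr(B)I,\qquad \|\E XBX\|_\HS\le\frac{\|B\|_\HS}{n},\qquad \|Z_i\|^2\le\frac1{n\log^{C_0}n}\ \text{ a.s.}
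\end{equation}
Then $X$ obeys the circular law. Moreover, for every fixed $z$ with $|z|<1$,
\begin{equation}\label{eq:ssvX}
\P\Big(s_n(X-z)\le\frac1{n\log^6n}\Big)\longrightarrow0.
\end{equation}
\end{thm}

The first condition in \eqref{eq:A} says that the entries are uncorrelated with variance $1/n$. The second excludes elliptic and Hermitian matrices; it follows from the first when $X$ is real.

\begin{cor}\label{cor:irrep}
Let $\rho$ be an irreducible unitary representation of dimension $n\to\infty$ of a compact group, which may depend on $n$. If $g_1,\dots,g_d$ are independent Haar elements and $d\ge n\log^{C_0}n$, then $d^{-1/2}\sum_\ell\rho(g_\ell)$ obeys the circular law.
\end{cor}

For example, the corollary applies to sums of $n\log^{C_0}n$ random Pauli strings with random phases in $\{\pm1,\pm\ii\}$.

\begin{rmk}
We expect Theorem \ref{thm:main} and Corollary \ref{cor:irrep} to hold whenever $d\to\infty$, but we do not prove this. Our method stops at $d\approx n$. With fewer than $n$ summands, every vector $v$ has a partner $u\ne0$ with $u^*Z_iv=0$ for all $i$, so the isotropy of Definition \ref{def:iso} is impossible.
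\end{rmk}

\subsection{Background: ESD's for matrices with few random bits}
The circular law for i.i.d.\ entries was proved under the optimal moment condition by Tao and Vu \cite{TV}, following Girko \cite{Gi} and Bai \cite{Bai}. Sparse versions are now well understood \cite{RT,SSS}. Basak, Cook and Zeitouni \cite{BCZ} proved the law for sums of polylogarithmically many uniform permutation matrices. Random regular digraphs of growing degree were treated in \cite{Co,LLTTY}, and He and Huang \cite{HH} recently found the limit at fixed degree. In all of these models one can resample a few rows and leave the rest of the matrix alone. This operation underlies the bounds on the smallest singular value.

For correlated entries Alt and Kr\"uger \cite{AK} use a smoothness assumption, and for general variance profiles so do Han and Song \cite{HS}. The latter also show that without it the circular law can fail, even for independent entries with a doubly stochastic profile.

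A Cayley digraph offers neither local resampling nor smoothness. One row determines the matrix, and replacing a generator changes every row. For abelian groups the matrix is diagonalized by characters, and the spectrum was found by Meckes \cite{Me} in the dense case and by Beker \cite{Be} at fixed degree. The closest earlier work on non-abelian groups is that of Adamczak \cite{Ad}. He studied $\sum_{g\in\Gamma}x_gP(g)$ with an i.i.d.\ coefficient on every group element. He found the limiting singular value distribution for general coefficients, and the limiting ESD for Gaussian ones, where the Fourier blocks are Ginibre matrices. For sparse sums, the universality theory of Brailovskaya and van Handel \cite{BvH} and the analysis of Pauli sums in \cite{CDBBT} control Hermitian spectra on scales far above the eigenvalue spacing. This does not determine the ESD. We know of no earlier circular law for sparse Cayley digraphs.

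The difficulty is that $d$ is much smaller than $n^2$. The summands of an $n\times n$ Fourier block then span a vanishing fraction of the space of matrices, and the block is determined by about $d\log|\Gamma|$ random bits.

Our proof takes two ideas from \cite{BCZ}. The first is to derive a loop equation by expanding the resolvent in one \emph{summand} at a time, which uses only the second moments of the summands. The second is to create independent signs by choosing at random between two equally likely values of each summand. In \cite{BCZ} these ideas serve separate purposes: the first controls singular values above the scale $d^{-1/6}$, and the second feeds a Littlewood--Offord argument for the smallest one. We combine them to run the loop equation below the spacing $1/n$, so that it bounds the smallest singular value by itself.

Several other ingredients are borrowed. Section \ref{sec:iso} adapts Aubrun's theorem on randomizing channels \cite{Au}, which builds on \cite{GMPT}; our covering lemma uses matrix multiplicative weights as in \cite{ACHKN}. Section \ref{sec:deloc} uses Maurey's empirical method \cite{Pi}, and plays the role that incompressibility plays in \cite{RV}. Loop equations in operator norm go back to \cite{HT}.

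\subsection{Outline of the paper}
Section \ref{sec:outline} states the three results from which Theorem \ref{thm:sum} follows. Section \ref{sec:iso} rewrites $X$ as a Rademacher series with almost isotropic coefficients. Section \ref{sec:deloc} shows that singular vectors with small singular values interact with many summands. Section \ref{sec:ssv} uses this to bound the smallest singular value. Section \ref{sec:meso} proves the loop equation on large scales; it does not depend on Sections \ref{sec:iso}--\ref{sec:ssv}. The proofs are completed in Section \ref{sec:final}.

\subsection{Notational conventions}
We write $\|\cdot\|$, $\|\cdot\|_\HS$ and $\|\cdot\|_1$ for the operator, Hilbert--Schmidt and trace norms, and $\|B\|_2:=(\tr B^*B)^{1/2}$. The unnormalized trace is $\Tr$, and $|x|$ is the Euclidean norm of a vector. A \emph{state} is a positive semidefinite matrix of trace one. Boldface denotes Hermitization:
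\[
\mathbf B:=\begin{pmatrix}0&B\\B^*&0\end{pmatrix}.
\]
The letters $C,c$ are positive absolute constants, and $n$ is always assumed large. We fix
\[
\Lambda:=\log n,\qquad\delta:=\Lambda^{-1000}.
\]
The vector $\xi=(\xi_i)$ consists of independent uniform signs, and $\xi^i$ is $\xi$ with its $i$th sign reversed.

Besides the Efron--Stein and Golden--Thompson inequalities, we use three standard facts.
\begin{enumerate}
\item[(F1)] \cite{Tr} If $B_i$ are Hermitian $2n\times2n$ matrices, then $\E\|\sum\xi_iB_i\|^2\le C\Lambda\|\sum B_i^2\|$.
\item[(F2)] \cite[Theorem 6.7]{BLM} If $f$ is real and $\sum_i(f(\xi)-f(\xi^i))^2\le v$ for every $\xi$, then $\P(f\ge\E f+t)\le e^{-t^2/2v}$ for $t>0$.
\item[(F3)] (Dudley's bound \cite{LT}) Suppose $0\in K\subset\R^m$, that $K$ lies in the centered ball of radius $R$, and that $K$ is covered by $N(t)$ balls of radius $t$. For $0<r\le R$,
\[
\E\sup_{p\in K}\Big|\sum\xi_ip_i\Big|\le Cr\sqrt m+C\int_r^R\sqrt{\log 2N(t)}\,dt .
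\]
\end{enumerate}

\section{Preliminaries and proof outline}\label{sec:outline}

\subsection{Proof overview}
Let $Y$ be an $n\times n$ matrix with singular values $s_1\ge\dots\ge s_n$. For $\eta>0$ set
\begin{equation}\label{eq:G}
G=G(\eta):=(\bY-\ii\eta)^{-1}=\begin{pmatrix}\ii\eta(YY^*+\eta^2)^{-1}&Y(Y^*Y+\eta^2)^{-1}\\Y^*(YY^*+\eta^2)^{-1}&\ii\eta(Y^*Y+\eta^2)^{-1}\end{pmatrix},
\end{equation}
and
\[
a(\eta):=\Im\tr G=\frac1n\sum_j\frac{\eta}{s_j^2+\eta^2},\qquad b(\eta):=\tr|G|=\frac1n\sum_j\frac1{(s_j^2+\eta^2)^{1/2}} .
\]
The function $b$ is nonincreasing, while $\eta a(\eta)$ and $\eta b(\eta)$ are nondecreasing. The blocks of $G$ satisfy $\tr G_{11}=\tr G_{22}=\ii a$ and $G_{12}=G_{21}^*$.

By Girko's method, it is enough to find the limit of $\frac1n\log|\det(X-z)|$. As in \cite{BCZ}, we need this only for $|z|<1$. The $\eta$-derivative of $\frac1n\sum_j\log(s_j^2+\eta^2)$ is $2a(\eta)$. We therefore need to control $a(\eta)$ for $\eta\ge\Lambda^{-2}$, and to bound $s_n$ from below by a power of $n$.

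\subsection{Control on the smallest singular value}

\begin{dfn}\label{def:iso}
A finite family $(A_i)$ of $n\times n$ matrices is \emph{isotropic} if $\|A_i\|\le\delta/\sqrt n$ for all $i$, and there is a linear map $\Psi$ such that, for all $B$, we have $\|\Psi(B)\|_\HS\le\|B\|_\HS/n$ and
\begin{equation}\label{eq:iso}
\Big\|\sum_iA_iBA_i^*-\tfrac12\tr(B)I\Big\|\le\frac\delta n\|B\|_1,\qquad\Big\|\sum_iA_iBA_i-\Psi(B)\Big\|\le\frac\delta n\|B\|_1 .
\end{equation}
\end{dfn}

By duality, the first bound also holds with $A_i$ and $A_i^*$ interchanged. Taking $B$ of rank one, and then $B=I$, shows that for unit vectors $x,y\in\C^{2n}$ and any scalars $h=(h_i)$,
\begin{equation}\label{eq:flat}
\sum_i|x^*\bA_iy|^2\le\frac1n,\qquad\Big\|\sum_ih_i\bA_i\Big\|\le\frac{|h|}{\sqrt n},\qquad\sum_i\bA_i^2\le I .
\end{equation}

Let $Z_i',Z_i''$ be independent copies of $Z_i$, independent of $\xi$. Choosing between them according to $\xi_i$ gives
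\begin{equation}\label{eq:signs}
X\overset d=M_0+\sum_i\xi_iA_i,\qquad M_0:=\sum_i\frac{Z_i'+Z_i''}2,\qquad A_i:=\frac{Z_i'-Z_i''}2 .
\end{equation}

\begin{prop}\label{prop:iso}
Under \eqref{eq:A}, the family $(A_i)$ in \eqref{eq:signs} is isotropic with probability at least $1-C/\Lambda$.
\end{prop}

For a matrix $M$ put $f_M(t):=\tr(MM^*+t^2)^{-1}$. The next theorem is the main technical result. Its hypothesis on $M$ expresses that $0$ lies in the bulk of the spectrum of the perturbed matrix.

\begin{thm}\label{thm:ssv}
Let $(A_i)$ be a deterministic isotropic family, and let $M$ be a deterministic matrix with $f_M(1/\Lambda)\ge2$. Then $Y:=M+\sum_i\xi_iA_i$ satisfies
\[
\P\Big(s_n(Y)\le\frac1{n\Lambda^6}\Big)\le\frac C\Lambda .
\]
\end{thm}

Here is the idea. Put $\Xi=\sum\xi_i\bA_i$. Expanding in one sign at a time suggests that $\E\Tr\Xi G\approx n\,\E a^2$. On the other hand $|\Tr\Xi G|\le2nb\|\Xi\|$, and $b$ is at most a sum of $O(\Lambda)$ values of $a$. So $a$ is polylogarithmic at every scale where the expansion is valid.

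At the scale $\eta=1/n$ the norm of a summand may far exceed $\eta$. What governs the expansion, however, is $t_i=\||G|^{1/2}\bA_i|G|^{1/2}\|_\HS$. Since $\sum t_i^2\le4nb^2$, the expansion fails for at most $n\Lambda^{O(1)}$ indices. Section \ref{sec:deloc} shows that no set of this size carries a significant part of the sum. A last integration in $\eta$ takes us below the spacing.

\subsection{Control on the Stieltjes transform}
For independent centered summands $Z_i$ and a $2n\times2n$ matrix $B$, define
\[
\Phi(B):=\sum_i\E\,\bZ_iB\bZ_i,\qquad\mathcal S(B):=\begin{pmatrix}\tr(B_{22})I&0\\0&\tr(B_{11})I\end{pmatrix}.
\]
The blocks of $\bZ B\bZ$ are $ZB_{22}Z^*$, $ZB_{21}Z$, $Z^*B_{12}Z^*$ and $Z^*B_{11}Z$. Consider the condition
\begin{equation}\label{eq:Phi}
\|Z_i\|\le\delta\ \text{ for all }i,\qquad\|\Phi(B)-\sigma^2\mathcal S(B)\|\le3\delta\|B\|\ \text{ for all }B .
\end{equation}
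For $n\times n$ blocks we have $\|\cdot\|_1\le n\|\cdot\|$ and $\|\cdot\|_\HS\le\sqrt n\|\cdot\|$, and $n^{-1/2}\le\delta$. Hence \eqref{eq:Phi} holds with $\sigma^2=1$ for the summands of $X$. It holds with $\sigma^2=\frac12$ for the summands of $M_0$, and for the summands $\xi_iA_i$ when $(A_i)$ is deterministic and isotropic.

\begin{thm}\label{thm:meso}
Assume \eqref{eq:Phi} with $\sigma^2\in\{\frac12,1\}$. Let $M$ be deterministic, $Y=M+\sum Z_i$ and $\eta\ge\Lambda^{-73}$. Put $\omega:=\eta+\sigma^2\E a(\eta)$ and $e(\eta):=C\sqrt\delta\,(1+\eta^{-4})$. Then
\[
\Var a(\eta)\le C\delta\eta^{-4},\qquad\|\E G(\eta)\|\le\frac2\omega,\qquad|\E a(\eta)-\omega f_M(\omega)|\le\frac{e(\eta)}\omega .
\]
\end{thm}

\section{Isotropy of the sampled summands}\label{sec:iso}

\begin{lem}\label{lem:cover}
Let $V_1,\dots,V_m$ be Hermitian $2n\times2n$ matrices of norm at most one, and let $0<\tau\le1$. There is a set of at most $(2m+1)^{4\log(2n)/\tau^2}$ states such that every state $\varrho$ satisfies $\max_i|\Tr V_i(\varrho-\varrho')|\le\tau$ for some $\varrho'$ in the set.
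\end{lem}

\begin{proof}
Fix $\varrho$. Start from $B_0=0$ and put $\varrho_t=e^{B_t}/\Tr e^{B_t}$. If some $V\in\{\pm V_i\}$ has $\Tr V(\varrho-\varrho_t)>\tau$, set $B_{t+1}=B_t+\tau V/2$. Otherwise stop.

The quantity $p_t=\log\Tr e^{B_t}-\Tr B_t\varrho$ is nonnegative, and $p_0=\log2n$. By the Golden--Thompson inequality and the bound $e^x\le1+x+x^2$ on $[-1,1]$,
\[
p_{t+1}-p_t\le\frac\tau2\Tr V(\varrho_t-\varrho)+\frac{\tau^2}4\le-\frac{\tau^2}4 .
\]
So the process stops within $4\log(2n)/\tau^2$ steps. The final state is determined by the list of chosen matrices.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:iso}]
We have $\|A_i\|\le\varepsilon:=n^{-1/2}\Lambda^{-1010}$ and $\sum\E A_iBA_i^*=\frac12\tr(B)I$. We take $\Psi(B):=\sum\E A_iBA_i=\frac12\E XBX$. Define
\[
R(B,B'):=\sum_i\big[\Tr(\bA_iB)\Tr(\bA_iB')-\E\Tr(\bA_iB)\Tr(\bA_iB')\big],\qquad\Delta:=\sup_\varrho|R(\varrho,\varrho)|,
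\]
where the supremum is over states on $\C^{2n}$.

Polarization gives $|R(\varrho,\varrho')|\le3\Delta$. For unit vectors $x,y$, the identity $yx^*=\frac14\sum_{k=0}^3\ii^k(y+\ii^kx)(y+\ii^kx)^*$ writes $yx^*$ as a combination of states whose coefficients have total modulus $2$. Hence $|R(yx^*,y'x'^*)|\le12\Delta$. Choose each of the four vectors supported in one half of $\C^{2n}$, and apply the singular value decomposition to $B$. This bounds both left sides in \eqref{eq:iso} by $12\Delta\|B\|_1$. By Markov's inequality it is enough to prove
\begin{equation}\label{eq:EDelta}
\E\Delta\le C\Lambda^{-1008}/n .
\end{equation}

Let $J=\{i:\|A_i\|>n^{-3}\}$ and $m=|J|$. Then $\Delta\le\Delta_1+\Delta_2$, where $\Delta_1$ and $\Delta_2$ are defined like $\Delta$ with $\bA_i$ replaced by $\bA_i\one_{i\in J}$ and $\bA_i\one_{i\notin J}$. Since $(\Tr\bA_i\varrho)^2=\Tr(\bA_i\otimes\bA_i)(\varrho\otimes\varrho)$ and $\|\varrho\otimes\varrho\|_\HS\le1$, independence gives
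\[
\E\Delta_2^2\le\sum_i\E\|\bA_i\|_\HS^4\one_{i\notin J}\le2n^{-5}\sum_i\E\|\bA_i\|_\HS^2=2n^{-4}.
\]

For $\Delta_1$, fix the $A_i$ and put $\Theta^2=\sup_\varrho\sum_{i\in J}(\Tr\bA_i\varrho)^2$. The vectors $p(\varrho)=((\Tr\bA_i\varrho)^2)_{i\in J}$ satisfy $p(I/2n)=0$ and
\[
|p(\varrho)-p(\varrho')|\le2\Theta\max_{i\in J}|\Tr\bA_i(\varrho-\varrho')| .
\]
Apply Lemma \ref{lem:cover} to the matrices $\bA_i/\varepsilon$, and (F3) with $R=2\Theta\varepsilon$ and $r=R/\sqrt{2m+1}$. We obtain
\[
\E_\xi\sup_\varrho\Big|\sum_{i\in J}\xi_i(\Tr\bA_i\varrho)^2\Big|\le C\Theta\varepsilon\sqrt\Lambda\,\log^{3/2}(2m+1).
\]
Now $\E m\le n^6\sum\E\|A_i\|_\HS^2\le n^7$, so $\E\log^3(2m+1)\le C\Lambda^3$. Also $\sum_i\E(\Tr\bA_i\varrho)^2\le1/n$ for every state; this is immediate for states of rank one and follows by convexity in general. Thus $\E\Theta^2\le\E\Delta_1+1/n$. Symmetrization and the Cauchy--Schwarz inequality yield
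\[
\E\Delta_1\le C\varepsilon\Lambda^2(\E\Delta_1+1/n)^{1/2}.
\]
Therefore $\E\Delta_1\le C(\varepsilon\Lambda^2n^{-1/2}+\varepsilon^2\Lambda^4)$, and \eqref{eq:EDelta} follows.
\end{proof}

\section{Delocalization over the summands}\label{sec:deloc}

In this section and the next, $Y=M+\sum\xi_iA_i$ is as in Theorem \ref{thm:ssv}. We use the parameters
\[
\theta:=\Lambda^{-6},\qquad\gamma:=\theta^3,\qquad\kappa:=\gamma^4/\Lambda=\Lambda^{-73},\qquad N:=n\Lambda^{73}.
\]
Let $\Pi$ be the spectral projection of $\bY$ for the interval $[-\kappa,\kappa]$.

\begin{prop}\label{prop:deloc}
There is an event $\mathcal D$ with $\P(\mathcal D^c)\le e^{-\sqrt n}$ on which the following holds. For every index set $J$ with $|J|\le N$, and all unit vectors $x,y\in\C^{2n}$ with $\Pi y=y$,
\[
\sum_{i\in J}|x^*\bA_iy|^2\le\frac{C\gamma^2}n .
\]
\end{prop}

We first show that the range of $\Pi$ is almost orthogonal to any fixed vector. We then show that few fixed vectors need to be tested.

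\subsection{Overlap with a fixed vector}

\begin{lem}\label{lem:fixed}
For every deterministic unit vector $w\in\C^{2n}$,
\[
\P\big(|\Pi w|^2>6\gamma^4\big)\le\exp(-cn\Lambda^{-436}).
\]
\end{lem}

\begin{proof}
Apply Theorem \ref{thm:meso} with $\eta=\kappa$ and $\sigma^2=\frac12$. Here $\E a=2(\omega-\kappa)$ and $e(\kappa)\le C\Lambda^{-208}<\kappa\omega$, so
\[
f_M(\omega)\le2-\frac{2\kappa}\omega+\frac{e(\kappa)}{\omega^2}<2\le f_M(1/\Lambda).
\]
Since $f_M$ is decreasing, $\omega>1/\Lambda$. Hence $q:=\Im w^*G(\kappa)w$ has mean at most $2\Lambda$.

Write $G=G(\kappa)$, and let $G^i$ be its value at $\xi^i$. The resolvent identity gives $G^i-G=2\xi_iG\bA_iG+4G\bA_iG^i\bA_iG$. Therefore
\[
|q(\xi^i)-q(\xi)|\le2|w^*G\bA_iGw|+4\kappa^{-2}\frac\delta{\sqrt n}|\bA_iGw| .
\]
By \eqref{eq:flat}, the squares of these differences sum to at most $C\kappa^{-6}/n$. So (F2) gives $\P(q>3\Lambda)\le\exp(-cn\kappa^6\Lambda^2)$. Finally, $|\Pi w|^2\le2\kappa q$ by the spectral theorem.
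\end{proof}

\subsection{Short combinations of the summands}
Let $J_0=\{i:\|A_i\|>n^{-3}\}$. By \eqref{eq:flat}, $|J_0|\le n^7$. Define
\[
\mathcal B:=\Big\{\sqrt n\sum_{i\in J}h_i\bA_i:\ J\subset J_0,\ |J|\le N,\ h_i\in\R,\ |h|\le1\Big\}.
\]

\begin{lem}\label{lem:net}
Every $B\in\mathcal B$ has norm at most one, and has at most $2\gamma^{-2}$ eigenvalues of modulus greater than $\gamma$. Moreover, $\mathcal B$ contains a $2\gamma$-net for the operator norm of cardinality at most $\exp(n\Lambda^{-1800})$.
\end{lem}

\begin{proof}
The norm bound is \eqref{eq:flat}. Suppose that $\sqrt n\sum h_iA_i$ has $r\ge1$ singular values greater than $\gamma$, with left and right singular vectors $u_j,v_j$. By the Cauchy--Schwarz inequality and \eqref{eq:iso},
\[
r^2\gamma^2\le n\sum_i\Big|\sum_{j\le r}u_j^*A_iv_j\Big|^2=n\sum_{j,l\le r}u_j^*\Big(\sum_iA_iv_jv_l^*A_i^*\Big)u_l\le\frac r2+\delta r^2 .
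\]
As $\delta\le\gamma^2/2$, this forces $r\le\gamma^{-2}$.

For the net, note that $\sum_{i\in J}|h_i|\le\sqrt N$. Let $V$ equal $\sqrt{nN}\operatorname{sign}(h_i)\bA_i$ with probability $|h_i|/\sqrt N$ for each $i\in J$, and $0$ with the remaining probability. Then $\E V=B$ and $\|V\|\le\delta\sqrt N$. By symmetrization and (F1), the average of $m$ independent copies of $V$ has expected distance at most $C\delta\sqrt{N\Lambda/m}$ from $B$. This is at most $\gamma$ for some $m\le Cn\Lambda^{-1890}$ that does not depend on $B$.

As $B$ varies, there are at most $(2n^7+1)^m\le\exp(n\Lambda^{-1800})$ possible averages. For each average within distance $\gamma$ of $\mathcal B$, select one element of $\mathcal B$ at distance at most $\gamma$. The selected elements form the net.
\end{proof}

\subsection{Proof of Proposition \ref{prop:deloc}}
For each $B$ in the net, fix orthonormal eigenvectors for its eigenvalues of modulus greater than $\gamma$. Let $\mathcal D$ be the event that $|\Pi w|^2\le6\gamma^4$ for all of these vectors $w$. They do not depend on $\xi$, so Lemmas \ref{lem:fixed} and \ref{lem:net} give $\P(\mathcal D^c)\le e^{-\sqrt n}$.

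On $\mathcal D$, each $B$ in the net satisfies $\|B\Pi\|\le\gamma+(2\gamma^{-2}\cdot6\gamma^4)^{1/2}\le5\gamma$. Hence $\|B\Pi\|\le7\gamma$ for all $B\in\mathcal B$. Choosing $h_i$ proportional to the real parts of $x^*\bA_iy$, and then to the imaginary parts, gives $\sum_{i\in J\cap J_0}|x^*\bA_iy|^2\le98\gamma^2/n$. The indices outside $J_0$ contribute at most $Nn^{-6}\le\gamma^2/n$. \qed

\section{Invertibility via the loop equation}\label{sec:ssv}

Here $\Phi(B)=\sum_i\bA_iB\bA_i$ and $\Xi:=\sum_i\xi_i\bA_i$. By (F1) and \eqref{eq:flat},
\begin{equation}\label{eq:drift}
|\Tr\Xi G(\eta)|\le2n\,b(\eta)\|\Xi\|,\qquad\E\|\Xi\|^2\le C\Lambda .
\end{equation}
We have no a priori tail bound for $b$ on small scales, so we insert a cutoff. Put $\beta:=\Lambda^{30}$ and
\[
\chi_\eta:=\min\{1,(2-b(\eta)/\beta)_+\}.
\]
Thus $\chi_\eta=1$ if $b(\eta)\le\beta$, and $b(\eta)\le2(b(\eta)\wedge\beta)$ whenever $\chi_\eta\ne0$.

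\subsection{The loop equation with a cutoff}

\begin{lem}\label{lem:loop}
Let $(n\Lambda^6)^{-1}\le\eta_*\le\eta$ and $G=G(\eta)$. Then
\[
\Big|\E\big[\chi_{\eta_*}\big(\Tr\Xi G+\Tr\Phi(G)G\big)\big]\Big|\le C\theta^2n\big(1+\E(b(\eta_*)\wedge\beta)^2\big).
\]
\end{lem}

\begin{proof}
Write $G_*=G(\eta_*)$, $b=b(\eta_*)$ and $\chi=\chi_{\eta_*}$. A superscript $i$ denotes evaluation at $\xi^i$. We must bound $\E\chi\sum_i\varphi_i$, where
\[
\varphi_i:=\xi_i\Tr\bA_iG+\Tr\bA_iG\bA_iG .
\]
Let $(x_j)$ be an orthonormal eigenbasis of $\bY$ with eigenvalues $\lambda_j$, and put $g_j=|\lambda_j-\ii\eta_*|^{-1}$. Then $\sum_jg_j=2nb$. Define
\[
t_i^2:=\big\||G_*|^{1/2}\bA_i|G_*|^{1/2}\big\|_\HS^2=\sum_{j,k}g_jg_k|x_j^*\bA_ix_k|^2 .
\]
The eigenvalues of $|G|$ are at most $g_j$. So \eqref{eq:flat} and Minkowski's inequality give
\begin{equation}\label{eq:sumt}
\sum_it_i^2\le4nb^2,\qquad\sum_i|\Tr\bA_iG|^2\le4nb^2,\qquad|\Tr\bA_iG\bA_iG|\le t_i^2 .
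\end{equation}
Call $i$ \emph{tame} if $t_i(\xi)\le\theta$ or $t_i(\xi^i)\le\theta$. This property is unchanged when $\xi_i$ is reversed.

\smallskip
\emph{Step 1: indices that are not tame.} They form a subset $J'$ of $J:=\{i:t_i>\theta\}$. Put $\mu=\sum_{i\in J}t_i^2$, so that $|J|\le\mu/\theta^2\le4nb^2/\theta^2$. By \eqref{eq:flat} and \eqref{eq:sumt},
\begin{equation}\label{eq:wild}
\Big|\sum_{i\in J'}\varphi_i\Big|\le2nb\,\Big\|\sum_{i\in J'}\xi_i\bA_i\Big\|+\mu\le\frac{2b\sqrt{n\mu}}\theta+\mu .
\end{equation}
Suppose that $\chi\ne0$. Then $b\le2\beta$, and so $|J|\le16n\Lambda^{72}\le N$. On $\mathcal D$, the pairs $(j,k)$ with $|\lambda_j|\wedge|\lambda_k|\le\kappa$ contribute at most $C\gamma^2nb^2$ to $\mu$, by Proposition \ref{prop:deloc}. The other pairs contribute at most
\[
\kappa^{-2}\sum_{i\in J}\|\bA_i\|_\HS^2\le2\kappa^{-2}\delta^2|J|\le\gamma^2nb^2 .
\]
Since $\gamma=\theta^3$, the right side of \eqref{eq:wild} is at most $C\theta^2nb^2$ on $\mathcal D$. On $\mathcal D^c$ it is at most $Cn\beta^2/\theta$, and $\P(\mathcal D^c)\le e^{-\sqrt n}$. These indices therefore satisfy the required bound.

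\smallskip
\emph{Step 2: tame indices.} By the symmetry $\xi\leftrightarrow\xi^i$,
\begin{equation}\label{eq:pair}
\big|\E\chi\varphi_i\one_{\{i\text{ tame}\}}\big|\le\E\Big[\big(\chi^i|\varphi_i+\varphi_i^i|+|\chi-\chi^i||\varphi_i|\big)\one_{\{t_i\le\theta\}}\Big].
\end{equation}
Assume $t_i\le\theta$. Write $G=|G|^{1/2}W|G|^{1/2}$ with $W$ unitary, and put $K=\xi_i|G|^{1/2}\bA_i|G|^{1/2}W$. Then $\|K\|_\HS\le t_i$ and $\xi_i\bA_iG=|G|^{-1/2}K|G|^{1/2}$. Since $G^i=G(I-2\xi_i\bA_iG)^{-1}$,
\[
\varphi_i+\varphi_i^i=\Tr\big[K+K^2-K(I-2K)^{-1}+K^2(I-2K)^{-2}\big]=4\Tr K^4(I-2K)^{-2}.
\]
Hence $|\varphi_i+\varphi^i_i|\le16\theta^2t_i^2$. We also have
\[
G^i-G=2|G|^{1/2}WK(I-2K)^{-1}|G|^{1/2}.
\]
Use this identity at $\eta=\eta_*$, together with H\"older's inequality. It shows that $\|G_*^i-G_*\|_1$ is at most $4\theta\|G_*\|_1$, and also at most $4t_i\|G_*\|_\HS$. As $\|G_*\|_\HS^2\le2nb/\eta_*$, we get
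\[
|b^i-b|\le\min\Big\{\frac b2,\ t_i\Big(\frac{8b}{n\eta_*}\Big)^{1/2}\Big\}.
\]
So the integrand on the right of \eqref{eq:pair} vanishes unless $b\le4\beta$. In that case
\[
|\chi-\chi^i|\le|b^i-b|/\beta\le6t_i(n\eta_*\beta)^{-1/2}\le6\theta^2t_i .
\]
Summing over $i$ and using \eqref{eq:sumt}, the integrands total at most
\[
C\theta^2\one_{\{b\le4\beta\}}\sum_i\big(t_i^2+t_i|\Tr\bA_iG|\big)\le C\theta^2n(b\wedge\beta)^2 .\qedhere
\]
\end{proof}

\subsection{Control at the scale of the spacing}

\begin{lem}\label{lem:Q}
We have $Q:=\E(b(1/n)\wedge\beta)^2\le C\Lambda^5$.
\end{lem}

\begin{proof}
Let $1/n\le\eta\le1$. Each block of $G=G(\eta)$ has trace norm at most $2nb(\eta)$. Apply \eqref{eq:iso} to the four blocks of $\Phi(G)$, and use $\tr G_{11}=\tr G_{22}=\ii a$. This gives
\[
\big|\Tr\Phi(G)G+na(\eta)^2\big|\le2|\Tr\Psi(G_{21})G_{21}|+16\delta nb(\eta)^2 .
\]
The first term on the right is at most $\|G\|_\HS^2/n\le2b(\eta)/\eta\le2nb(\eta)$. Lemma \ref{lem:loop} with $\eta_*=\eta$, together with \eqref{eq:drift} and the monotonicity of $b$, now yields
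\begin{equation}\label{eq:a2}
\E\chi_\eta a(\eta)^2\le C\sqrt{\Lambda Q}+C\theta^2(1+Q).
\end{equation}

Let $\eta_l=2^l/n$ for $0\le l\le L$, where $\frac12<\eta_L\le1$. Consider a singular value $s$ and an index $k\le L$. If $s>\eta_L$, then $(s^2+\eta_k^2)^{-1/2}\le2$. Otherwise $(s^2+\eta_k^2)^{-1/2}\le4\eta_l/(s^2+\eta_l^2)$, where $l$ is the least index with $l\ge k$ and $\eta_l\ge s$. Hence
\[
b(\eta_k)\le2+4\sum_{l=k}^La(\eta_l).
\]
Take for $k$ the least index with $b(\eta_k)\le\beta$, which exists because $b(\eta_L)\le2$. Then $\chi_{\eta_l}=1$ for $l\ge k$. Also $b(1/n)\wedge\beta\le2b(\eta_k)$, since for $k>0$ we have $\beta<b(\eta_{k-1})\le2b(\eta_k)$. Therefore
\[
b(1/n)\wedge\beta\le4+8\sum_{l=0}^L\chi_{\eta_l}a(\eta_l).
\]
Square this, take expectations and use \eqref{eq:a2}. We find $Q\le C+C\Lambda^{5/2}\sqrt Q+C\Lambda^2\theta^2(1+Q)$. Since $Q$ is finite and $\Lambda^2\theta^2\to0$, the lemma follows.
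\end{proof}

\subsection{Proof of Theorem \ref{thm:ssv}}
Below the spacing, the term involving $\Psi$ is no longer negligible, and it has no definite sign. We recover positivity by integrating in $\eta$. Put $\eta_+=1/n$ and $\eta_-=1/(n\Lambda^6)$, and for $x,y\in\R$ define
\[
k(x,y):=-\int_{\eta_-}^{\eta_+}\Re\frac{d\eta}{(x-\ii\eta)(y-\ii\eta)},\qquad g(x):=(x^2+\eta_+^2)^{-1/2}.
\]
Partial fractions show that $k(x,y)=\frac{h(x)-h(y)}{x-y}$, where $h(x)=\arctan(x/\eta_-)-\arctan(x/\eta_+)$ and the quotient means $h'(x)$ when $x=y$. We claim that
\begin{equation}\label{eq:kernel}
k(x,y)\ge\frac1{2\eta_-}\one_{\{|x|,|y|\le\eta_-\}}-C\eta_+g(x)g(y).
\end{equation}
Assume $|x|\le|y|$. There are three cases.
\begin{itemize}
\item If $|y|\le2\eta_+$, treat the two arctangents separately. The divided difference of the first is nonnegative, and is at least $1/(2\eta_-)$ when $|y|\le\eta_-$. That of the second is at most $1/\eta_+\le5\eta_+g(x)g(y)$.
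\item If $|x|\ge\eta_+$, the integral gives $|k|\le\eta_+/|xy|\le2\eta_+g(x)g(y)$.
\item If $|x|<\eta_+$ and $|y|>2\eta_+$, then $|h|\le\pi/2$ gives $|k|\le2\pi/|y|\le C\eta_+g(x)g(y)$.
\end{itemize}
This proves \eqref{eq:kernel}.

In an orthonormal eigenbasis $(x_j)$ of $\bY$, put $w_{jl}=\sum_i|x_j^*\bA_ix_l|^2\le1/n$. Then
\[
-\int_{\eta_-}^{\eta_+}\Re\Tr\Phi(G)G\,d\eta=\sum_{j,l}w_{jl}\,k(\lambda_j,\lambda_l).
\]
Suppose that $s_n(Y)\le\eta_-$, with left and right singular vectors $u,v$. The vectors $(u,0)$ and $(0,v)$ lie in the spectral subspace of $\bY$ for $[-\eta_-,\eta_-]$. So by \eqref{eq:iso},
\[
\sum_{|\lambda_j|,|\lambda_l|\le\eta_-}w_{jl}\ge\sum_i|u^*A_iv|^2\ge\frac1{3n}.
\]
With $b_+:=b(\eta_+)$, we conclude from \eqref{eq:kernel} that in all cases
\begin{equation}\label{eq:pos}
-\int_{\eta_-}^{\eta_+}\Re\Tr\Phi(G)G\,d\eta\ge\frac{\Lambda^6}6\one_{\{s_n(Y)\le\eta_-\}}-Cb_+^2 .
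\end{equation}

Now apply Lemma \ref{lem:loop} with $\eta_*=\eta_-$, and integrate over $\eta\in[\eta_-,\eta_+]$. Write $\chi=\chi_{\eta_-}$. On this interval $b(\eta)\le b_+\eta_+/\eta$. In particular $\E(b(\eta_-)\wedge\beta)^2\le\Lambda^{12}Q$, so the integrated error term is at most $C\theta^2(1+\Lambda^{12}Q)\le C(1+Q)$. When $\chi\ne0$ we have $b_+\le2\beta$, and hence $\E\chi b_+^2\le4Q$. By \eqref{eq:drift},
\[
\E\,\chi\int_{\eta_-}^{\eta_+}|\Tr\Xi G|\,d\eta\le12\log\Lambda\cdot\E\chi b_+\|\Xi\|\le C\sqrt{\Lambda Q}\,\log\Lambda .
\]
Combining these bounds with \eqref{eq:pos} and Lemma \ref{lem:Q} gives
\[
\Lambda^6\,\P\big(s_n(Y)\le\eta_-,\ \chi=1\big)\le C\Lambda^5 .
\]
Finally, $\P(\chi<1)\le\P(b_+>\beta\Lambda^{-6})\le Q\Lambda^{-48}$. \qed

\section{Proof of the mesoscopic law}\label{sec:meso}

We prove Theorem \ref{thm:meso}. Let $G_i$ be the resolvent with the summand $Z_i$ removed, and let the $Z_i'$ be independent copies of the $Z_i$. We have
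\begin{equation}\label{eq:res}
G-G_i=-G\bZ_iG_i,\qquad\|G-G_i\|\le\delta\eta^{-2},\qquad\sum_i\E\bZ_i^2=\Phi(I)\le2I .
\end{equation}
The pairs $(G_i,Z_i)$ and $(G_i,Z_i')$ have the same law.

\subsection{Concentration of the trace}
By the Efron--Stein inequality, $\Var a\le\sum_i\E|\tr G\bZ_iG_i|^2$. Replacing $G$ by $G_i$ changes the $i$th trace by at most $\delta\eta^{-3}\|\bZ_i\|_2$. The result has the law of $\tr G_i^2\bZ_i'$, which differs from $\tr G^2\bZ_i'$ by at most $2\delta\eta^{-3}\|\bZ_i'\|_2$. By \eqref{eq:res},
\[
\Var a\le C\delta^2\eta^{-6}+C\sum_i\E|\tr G^2\bZ_i'|^2 .
\]
Condition on $G$ and compute the trace in its eigenbasis. For each unit vector $x$, \eqref{eq:Phi} gives $\sum_i\E|x^*\bZ_i'x|^2=x^*\Phi(xx^*)x\le4\delta$. So the last sum is at most $4\delta\eta^{-4}$. As $\delta\le\eta^2$, we obtain $\Var a\le C\delta\eta^{-4}$.

\subsection{Derivation of the self-consistent equation}
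Fix unit vectors $x,y$. Put $p_i=|\bZ_ix|$ and $q_i=|\bZ_iG_iy|$, and define $p_i',q_i'$ in the same way with $\bZ_i'$. Then $\sum\E p_i^2\le2$. By \eqref{eq:res},
\[
q_i'\le|\bZ_i'Gy|+\delta q_i/\eta,\qquad\sum_i\E|\bZ_i'Gy|^2\le2\eta^{-2}.
\]
Since $q_i'$ has the law of $q_i$ and $\delta/\eta\le\frac12$, it follows that $\sum\E q_i^2\le8\eta^{-2}$.

Because $\E\bZ_iG_i=0$, repeated use of \eqref{eq:res} gives
\begin{align*}
\E x^*\bZ_iGy&=-\E x^*\bZ_iG\bZ_iG_iy\\
&=-\E x^*\bZ_i'G_i\bZ_i'G_iy+O(\delta\eta^{-2}\E p_iq_i)\\
&=-\E x^*\bZ_i'G\bZ_i'Gy+O\big(\delta\eta^{-2}\E[p_iq_i+p_i'q_i'+p_i'q_i]\big).
\end{align*}
Summing over $i$ yields $\|\sum_i\E\bZ_iG+\E\Phi(G)G\|\le C\delta\eta^{-3}$. By \eqref{eq:Phi} and \eqref{eq:G}, $\|\Phi(G)-\ii\sigma^2aI\|\le3\delta/\eta$. Also $\|\E aG-\E a\,\E G\|\le\eta^{-1}\sqrt{\Var a}$. Inserting these estimates in the identity $(\bM-\ii\eta)\E G+\sum_i\E\bZ_iG=I$, we get
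\[
\|(\bM-\ii\omega)\E G-I\|\le e(\eta).
\]
Thus $\|\E G-(\bM-\ii\omega)^{-1}\|\le e(\eta)/\omega$. The two remaining assertions follow, since $e(\eta)\le1$ and $\Im\tr(\bM-\ii\omega)^{-1}=\omega f_M(\omega)$. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:final}

\begin{proof}[Proof of Theorem \ref{thm:sum}]
Fix $z$ with $|z|<1$.

\smallskip
\emph{Step 1: the smallest singular value.} Put $M=M_0-z$. We check the hypothesis of Theorem \ref{thm:ssv}. Apply Theorem \ref{thm:meso} to $M_0-z$, with deterministic part $-zI$, $\sigma^2=\frac12$ and $\eta=1/\Lambda$. For this matrix $a(\eta)=\eta f_M(\eta)$. So $\Var f_M(\eta)\to0$, and $y:=\E f_M(\eta)$ satisfies
\[
y=\frac{1+y/2}{|z|^2+\omega^2}+o(1),\qquad\omega=\eta(1+y/2).
\]
If $y\le3$, then $\omega\to0$ and $y|z|^2=1+y/2+o(1)$. Equivalently, $y=2+2y(1-|z|^2)+o(1)$, which implies $y\ge3-|z|^2$ for large $n$. This lower bound is trivial if $y>3$. As $3-|z|^2>2$, we have $f_M(1/\Lambda)\ge2$ with probability tending to one.

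Now condition on all the $Z_i',Z_i''$ in \eqref{eq:signs}. Proposition \ref{prop:iso} and Theorem \ref{thm:ssv} give \eqref{eq:ssvX}.

\smallskip
\emph{Step 2: the regularized determinant.} From now on $Y=X-z$. For fixed $\eta>0$, the equation
\[
1-\frac\eta\omega=\frac1{|z|^2+\omega^2}
\]
has a unique solution $\omega_z(\eta)>\eta$, because its left side increases and its right side decreases in $\omega$. By Theorem \ref{thm:meso} with $\sigma^2=1$, we have $a(\eta)\to a_z(\eta):=\omega_z(\eta)-\eta$ in $L^2$. The equation shows that $\omega_z^2\ge1-|z|^2$, and then that $\omega_z^2\to1-|z|^2$ as $\eta\to0$. Define
\[
u(\eta):=\frac1n\sum_j\log(s_j^2+\eta^2),\qquad u_z(\eta):=\log(|z|^2+\omega_z(\eta)^2)-a_z(\eta)^2 .
\]
Then $u'=2a$. Differentiating, and using $a_z=\omega_z/(|z|^2+\omega_z^2)$, gives $u_z'=2a_z$. Moreover $u_z(T)-\log T^2\to0$ as $T\to\infty$, while $0\le u(T)-\log T^2\le T^{-2}\tr YY^*$ and $\E\tr YY^*\le2$. Integrate from $\eta$ to $T$, and let $n\to\infty$ and then $T\to\infty$. This shows that $u(\eta)\to u_z(\eta)$ in probability. Note that $u_z(0+)=|z|^2-1$.

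\smallskip
\emph{Step 3: removing the regularization.} For $t\ge\Lambda^{-2}$, Theorem \ref{thm:meso} gives $\E a(t)\le2/\omega\le2/\E a(t)$, so $\E a(t)\le2$. For $t\le\Lambda^{-2}$ we have $ta(t)\le\Lambda^{-2}a(\Lambda^{-2})$. Hence, for fixed $\eta>0$,
\[
\E\big[u(\eta)-u(n^{-2})\big]=2\int_{n^{-2}}^\eta\E a(t)\,dt\le4\eta+\frac8\Lambda .
\]
Also $0\le u(n^{-2})-u(0)\le n^{-4}s_n(Y)^{-2}$, which tends to zero in probability by Step 1. Letting $n\to\infty$ and then $\eta\to0$, we obtain
\begin{equation}\label{eq:pot}
U(z):=\frac1n\log|\det(X-z)|=\frac{u(0)}2\longrightarrow\frac{|z|^2-1}2\qquad\text{in probability.}
\end{equation}

\smallskip
\emph{Step 4: the eigenvalues.} By Jensen's inequality and Schur's inequality,
\[
\E\int_{|z|<1}U(z)^2\,d^2z\le C\Big(1+\E\frac1n\sum_j|\lambda_j(X)|^2\Big)\le C(1+\E\tr XX^*)\le C .
\]
By uniform integrability, \eqref{eq:pot} therefore holds in $L^1$ of the product of the probability space and the unit disk. For smooth $f$ with compact support in the open disk, Green's formula gives
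\[
\int f\,dL_X=\frac1{2\pi}\int U\,\Delta f\,d^2z\longrightarrow\frac1\pi\int f\,d^2z
\]
in probability. The limit measure has total mass one in the open disk. So $L_X$ puts asymptotically no mass elsewhere, and the convergence extends to all bounded continuous $f$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:irrep}]
Take $Z_i=\rho(g_i)/\sqrt d$. These matrices are centered and satisfy the norm bound in \eqref{eq:A}. The Schur orthogonality relations give $\E\rho(g)B\rho(g)^*=\tr(B)I$. If $\rho$ is not equivalent to its complex conjugate $\bar\rho$, they also give $\E\rho(g)B\rho(g)=0$. Otherwise $\rho=V^*\bar\rho V$ for some unitary $V$, and $\E\rho(g)B\rho(g)=\frac1n(BV^*)^{\mathsf T}V$. In both cases \eqref{eq:A} holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The regular representation contains each irreducible representation $\rho$ with multiplicity equal to its dimension $n_\rho$. With $X_\rho=d^{-1/2}\sum_\ell\rho(g_\ell)$, this gives
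\[
L_{S_\Gamma^d/\sqrt d}=\sum_\rho\frac{n_\rho^2}{|\Gamma|}L_{X_\rho}.
\]
Fix a bounded continuous $f$, and let $\bar f$ be its mean over the unit disk. Let $\epsilon(R)$ be the supremum of $\E|\int f\,dL_{X_\rho}-\bar f|$ over all finite groups, all irreducible $\rho$ with $n_\rho>R$, and all $d\ge n_\rho\log^{C_0}n_\rho$. Corollary \ref{cor:irrep} holds along every sequence of such choices, so $\epsilon(R)\to0$ as $R\to\infty$.

There are $k(\Gamma)$ irreducible representations in all. Hence
\[
\E\Big|\int f\,dL_{S_\Gamma^d/\sqrt d}-\bar f\Big|\le\epsilon(R)+2\|f\|_\infty\frac{R^2k(\Gamma)}{|\Gamma|}.
\]
Let $\Gamma$ run through the sequence, and then let $R\to\infty$.
\end{proof}

\end{document}
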